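\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\I}{{\mathbf 1}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BX}{{\mathbb X}}
\newcommand{\BY}{{\mathbb Y}}
\newcommand{\BV}{{\mathbb V}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BE}{{\mathbb E}}
\DeclareMathOperator{\es}{es}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}

\begin{document}

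\title{On the rounding of first-order phase transitions\\
by a Poisson process of recurrent defects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study monotone lattice systems on $\Z^d$, such as the Ising and the random-cluster model,
whose parameters are perturbed on the members of a stationary Poisson process of finite or infinite
sets of density zero. We prove that the free and the wired state almost surely coincide if these
defects are recurrent for simple random walk, however weak and sparse they are.
For point defects in the plane this is the rounding effect of Aizenman and Wehr.
In three dimensions the criterion holds for all infinite connected defects. This includes
randomly oriented straight lines, for which the Imry--Ma argument is marginal. Such defects
therefore remove the latent heat of the three-dimensional Potts model for every number of colours.
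Further examples are flats of codimension two in any dimension, random interlacements in dimensions
three and four, and defects whose fluctuations in a box are of smaller order than its boundary.
We also prove a weaker statement for finite range systems without monotonicity.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $d\in\N$ and let $\BX$ be the space of all pairs $\gamma=(S,s)$, where $S$ is a non-empty subset
of $\Z^d$ and $s$ is a mark from some Borel space. We call $\gamma$ a {\em defect} and $S$ its
{\em support}. Let $\lambda$ be a measure on $\BX$ which is invariant under shifts of the support and satisfies
\begin{align}
\rho:=\lambda(\{\gamma:0\in S\})&<\infty,\label{e:rho}\\
\lim_{L\to\infty}|S\cap\Lambda_L|/|\Lambda_L|&=0,\quad \lambda\text{-a.e.\ }\gamma,\label{e:zero}
\end{align}
where $\Lambda_L:=\{-L,\ldots,L\}^d$. We use a Poisson process $\eta$ with intensity measure $\lambda$
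as a quenched environment for a spin system on $\Z^d$. The external field, or the coupling constants,
at a site are functions of the defects passing through that site. The main example consists of
thickened straight lines with random directions in $\Z^3$. It appears in \cite{WH83}
as a model of a crystal with dislocations.

We ask whether a first-order phase transition can survive in such an environment.
The heuristic of Imry and Ma \cite{IM75}, see also \cite{IW79}, compares the fluctuations of the
disorder in a box with the size of its boundary. For independent disorder the two are of the same
order if $d=2$. Aizenman and Wehr \cite{AW90} proved that the transition is then {\em rounded},
that is, the density conjugate to the disorder has no jump. For $d\ge 3$ the Ising model stays ordered in a weak
independent field; see \cite{BK88,DZ24}. The planar result has been quantified in
\cite{AHP20,DHP24,DW23,DX21,R26} and extended to further classical \cite{JKK26} and
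quantum \cite{AGL12} systems. A planar quantum system corresponds to a three-dimensional classical one with
{\em parallel} line defects, so that the disorder still depends on two coordinates only; see \cite{Vo13}.

Lines with random directions produce disorder which depends on all coordinates and is not summably correlated.
A box of side length $L$ meets about $L^{d-1}$ lines, each in about $L$ sites. The fluctuations are therefore
of order $L^{(d+1)/2}$, which matches the boundary precisely for $d=3$. Thus the physical dimension is the one in which
the comparison of exponents (see \cite{Na83} for correlated fields) does not decide the question.
We know of no rigorous result on rounding by infinite defects which are not parallel.
The proof in \cite{AW90} resamples the disorder in a box while keeping it fixed outside, and this is not possible here.

Our main result (Theorem \ref{t:unique}) applies to monotone systems in every dimension.
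It says that the free and the wired state coincide if the supports of the defects are {\em recurrent}, that is, visited
infinitely often by simple random walk. No assumption is made on the intensity of the defects,
and their strength may be deterministic and arbitrarily small.
Points are recurrent for $d\le 2$, lines for $d\le 3$ and random walk paths for $d\le 4$.
In three dimensions all infinite connected defects qualify, whatever their shape (Theorem \ref{t:three}).
This answers the above question for the Ising and the Potts model.
The criterion also covers defects which the Imry--Ma comparison would declare harmless; see Example \ref{ex:dotted}.
We do not prove a converse for transient defects; see Remark \ref{r:open}.

As in \cite{AW90} we study the difference of the wired and the free energy in a box, but we vary the
intensity of the defects instead of a field. Deriving uniqueness from the agreement of free and wired derivatives
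is a technique of \cite{AKN87}. For derivatives in a Poisson intensity it was used in \cite{CL24},
together with the Mecke equation as a means of passing almost sure properties to configurations with added points.
We need both devices. Our main estimate (Theorem \ref{t:capacity}) bounds the difference of the two derivatives by the
square root of the capacity of the defects per unit volume. To prove it we distribute the free energy
over the sites with the greedy rule of Edmonds \cite{Ed70} and Shapley \cite{Sh71},
and test the result against a compensated Poisson integral of hitting probabilities.
Test functions built from the noise itself are familiar from the matching problem \cite{AKT84}.
An obstruction of a similar kind occurs for disordered gradient fields in \cite{EK08}.

Here is a plan of the paper. Section \ref{s:def} introduces monotone systems and their environment, and
Section \ref{s:basic} collects the standard tools. Section \ref{s:irred} shows that phase coexistence, if present,
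persists while an additional defect is switched on. Section \ref{s:rec} discusses recurrence.
The capacity bound is proved in Section \ref{s:cap} and the uniqueness theorem in Section \ref{s:unique}.
Section \ref{s:general} treats systems without monotonicity by adapting an argument from \cite{DHP24}.
Section \ref{s:examples} contains the examples.

\bigskip
\noindent
{\bf Main results for general defects:}
\begin{itemize}
\item Theorem \ref{t:unique} excludes phase coexistence in irreducible monotone systems with recurrent defects,
and Theorem \ref{t:criterion} gives a simple test for recurrence.
\item Corollary \ref{c:Ising} gives uniqueness of the Gibbs measure for the Ising model, and
Corollary \ref{c:Potts} the absence of latent heat for the Potts model.
\item Theorem \ref{t:general} gives continuity of the conjugate density in arbitrary finite range systems,
for defects with Gaussian strengths.
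\end{itemize}

\noindent
{\bf Main results for specific defects:}
\begin{itemize}
\item By Theorem \ref{t:three} these results apply to all infinite connected defects in $\Z^3$.
\item Examples \ref{ex:flats} and \ref{ex:inter} cover flats of codimension at most two
and random interlacements in dimensions three and four.
\end{itemize}

\section{Formal definition of the model}\label{s:def}

Fix $m\in\N$ and put $\BV:=\Z^d\times\{1,\ldots,m\}$. A {\em configuration} is a set $\omega\subset\BV$, whose
elements are called {\em open}. The letters $A$ and $\Lambda$ always denote finite subsets of $\Z^d$.
We write $\hat A:=A\times\{1,\ldots,m\}$ and $\hat x:=\{x\}\times\{1,\ldots,m\}$, and let $\partial A$ be the set of
nearest neighbour edges with exactly one endpoint in $A$. The unit vectors are $\be_1,\ldots,\be_d$.
If $a$ is a real function and $B$ a finite subset of its domain, then $a(B):=\sum_{v\in B}a_v$.

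A {\em monotone system} is a shift invariant real function $U$ on the finite subsets of $\BV$ with $U(\emptyset)=0$
which is {\em supermodular},
\begin{align}\label{e:super}
U(B\cup B')+U(B\cap B')\ge U(B)+U(B'),
\end{align}
and which satisfies, for some $K<\infty$ and all $A$,
\begin{align}\label{e:surface}
U(B\cup B')\le U(B)+U(B')+K|\partial A|,\quad B\subset\hat A,\ B'\cap\hat A=\emptyset.
\end{align}
The effect of closing a finite set $B$ in the fully open configuration is described by
\begin{align*}
U^*(B):=\lim_{W\uparrow\BV}\big(U(W\setminus B)-U(W)\big),
\end{align*}
where $W\supset B$ is finite. By \eqref{e:super} the limit is decreasing. For $B\subset\hat A\subset W$ we have
$U(W\setminus B)\ge U(\hat A\setminus B)+U(W\setminus\hat A)$ and
$U(W)\le U(\hat A)+U(W\setminus\hat A)+K|\partial A|$. Therefore
\begin{align}\label{e:dual}
-K|\partial A|\le U^*(B)-U(\hat A\setminus B)+U(\hat A)\le 0,\quad B\subset\hat A.
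\end{align}
The function $U^*$ inherits \eqref{e:super} from $U$. It also satisfies \eqref{e:surface}. Indeed, for $B,B'$ as in
\eqref{e:surface} we get from \eqref{e:super} and \eqref{e:dual} that
\begin{align*}
U^*(B\cup B')-U^*(B')\le U(\hat A\setminus B)-U(\hat A)\le U^*(B)+K|\partial A|.
\end{align*}

Given a {\em field} $h\in\R^\BV$ we define
\begin{align*}
f^0(A,h):=\log\sum_{B\subset\hat A}e^{U(B)+h(B)},\qquad
f^1(A,h):=\log\sum_{B\subset\hat A}e^{U^*(B)-h(B)}.
\end{align*}
The {\em free} measure $\mu^0_{A,h}$ and the {\em wired} measure $\mu^1_{A,h}$ are given by
\begin{align*}
\mu^0_{A,h}(\omega=B)&:=e^{U(B)+h(B)-f^0(A,h)},\\
\mu^1_{A,h}(\omega=\BV\setminus B)&:=e^{U^*(B)-h(B)-f^1(A,h)},\quad B\subset\hat A.
\end{align*}
A star as an upper index of $\mu$ stands for either $0$ or $1$. The {\em gap} at $v\in\BV$ is
\begin{align*}
g_v(A,h):=\mu^1_{A,h}(v\in\omega)-\mu^0_{A,h}(v\in\omega).
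\end{align*}

We now describe how the defects produce the field. Let $\BX_A$ be the set of defects whose support meets $A$.
By \eqref{e:rho} we have $\lambda(\BX_A)\le\rho|A|$. Hence we may regard $\eta$ as a random element of the
space $\bN$ of counting measures on $\BX$ which are finite on each $\BX_A$.
We fix a measurable map $H\colon\bN\to\R^\BV$ which commutes with shifts and is {\em local}.
This means that for $v\in\hat x$ the value $H_v(\nu)$ depends only on the restriction of $\nu$ to $\BX_{\{x\}}$.
The random field is $H(\eta)$. For a function $F$ on $\bN$ we write
\begin{align*}
D_\gamma F(\nu):=F(\nu+\delta_\gamma)-F(\nu).
\end{align*}
A shift invariant measurable set $\BY\subset\BX$ is called {\em active} if there is a sign $\varsigma\in\{-1,1\}$ such that
\begin{align}\label{e:sign}
\varsigma D_\gamma H_v(\nu)\ge 0,\quad \gamma\in\BY,\ v\in\BV,\ \nu\in\bN,
\end{align}
and if moreover
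\begin{align}\label{e:active}
\int_\BY\BP(D_\gamma H(\eta)\ne 0)\,\lambda(d\gamma)>0.
\end{align}
So the defects from $\BY$ all push the field in the same direction, and they do have some effect.
No sign condition is imposed on the other defects.

\begin{example}\label{ex:Ising}\rm
Suppose that the marks are real. Let $\beta>0$, $b\in\R$ and
\begin{align*}
b_x:=b+\int s\,\I\{x\in S\}\,\eta(d(S,s)),\quad x\in\Z^d.
\end{align*}
The {\em Ising model} in this field has the formal weight
$\exp\big(\beta\sum_{\{x,y\}}\sigma_x\sigma_y+\beta\sum_xb_x\sigma_x\big)$, where the first sum runs over nearest neighbour edges.
Take $m=1$ and $\omega=\{x:\sigma_x=1\}$. Then $U(B)$ is $4\beta$ times the number of edges with both endpoints in $B$,
and $H_x=2\beta b_x-4d\beta$. This is a monotone system with $K=4\beta$. The free and the wired measure have minus and plus
boundary conditions. If $\lambda(\{\gamma:s\ne0\})>0$, then at least one of the sets $\{s>0\}$ and $\{s<0\}$ is active.
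\end{example}

\begin{example}\label{ex:FK}\rm
Let $m=d\ge 2$ and identify $(x,i)\in\BV$ with the edge $\{x,x+\be_i\}$. Let $q>1$ and
$U(B):=-\rk(B)\log q$, where $\rk(B)$ is the number of edges in a spanning forest of $B$.
Since the rank is submodular, \eqref{e:super} holds. For $B,B'$ as in \eqref{e:surface}, the number
$\rk(B)+\rk(B')-\rk(B\cup B')$ is at most the number of vertices incident to both $B$ and $B'$.
For each such vertex $y$ one of the edges $\{y-\be_i,y\}$ belongs to $\partial A$.
Hence \eqref{e:surface} holds with $K=\log q$.

Let the couplings $J\colon\bN\to(0,\infty)^\BV$ be measurable, local and shift covariant. For $\beta>0$ put
$H_v:=\log(e^{\beta J_v}-1)$. We obtain the free and the wired {\em random-cluster measure} with
edge parameters $p_v=1-e^{-\beta J_v}$; see \cite{Gr06}. Whether a set is active does not depend on $\beta$.
For instance we can take $J_{(x,i)}=1+\varepsilon$ if $x$ lies in some defect and $J_{(x,i)}=1$ otherwise,
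where $\varepsilon>-1$ and $\varepsilon\ne0$. Then $\BX$ is active as soon as $\lambda\ne0$.
\end{example}

\section{Basic properties}\label{s:basic}

Consider a strictly positive probability on the subsets of a finite set whose logarithm is supermodular.
The FKG inequality \cite{FKG71} states that increasing functions are then non-negatively correlated.
Consequently the measure becomes stochastically larger when it is reweighted by a non-negative increasing function,
and smaller when the function is decreasing. This applies to the distribution of $\omega\cap\hat A$ under $\mu^\star_{A,h}$.

\begin{lemma}\label{l:compare}
In the stochastic order, both measures $\mu^\star_{A,h}$ increase with $h$, the measure $\mu^0_{A,h}$ increases with $A$,
the measure $\mu^1_{A,h}$ decreases with $A$, and $\mu^0_{A,h}\le\mu^1_{A,h}$.
\end{lemma}
\begin{proof}
Raising $h$ is a reweighting by an increasing function. If $A\subset A'$, then $\mu^0_{A,h}$ arises from $\mu^0_{A',h}$ by
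conditioning $\hat A'\setminus\hat A$ to be closed, and $\mu^1_{A,h}$ arises from $\mu^1_{A',h}$ by conditioning this set to be open.
Finally, the wired distribution of $B=\omega\cap\hat A$ has a density with respect to the free one which is proportional to
$\exp(U^*(\hat A\setminus B)-U(B))$. By \eqref{e:super} this increases with $B$.
\end{proof}

Hence the weak limits $\mu^0_h\le\mu^1_h$ as $A\uparrow\Z^d$ exist. They are shift covariant and increase with $h$.
Moreover,
\begin{align}\label{e:gap}
g_v(A,h)\downarrow g_v(h):=\mu^1_h(v\in\omega)-\mu^0_h(v\in\omega)\ge0 .
\end{align}
Since the two limits are ordered, they agree if and only if $g_v(h)=0$ for all $v\in\BV$.

The Mecke equation (see \cite[Theorem 4.1]{LP18}) states that
\begin{align*}
\BE\int F(\gamma,\eta)\,\eta(d\gamma)=\int\BE F(\gamma,\eta+\delta_\gamma)\,\lambda(d\gamma)
\end{align*}
for all measurable $F\ge0$. We use two of its consequences. First, for measurable $E\subset\bN$,
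\begin{align}\label{e:null}
\BP(\eta\in E)=1\quad\Longrightarrow\quad \BP(\eta+\delta_\gamma\in E)=1,\quad\lambda\text{-a.e.\ }\gamma .
\end{align}
Second, let $\varphi\colon\BX\to\R$ be bounded and $\lambda$-integrable and put
$I(\varphi):=\int\varphi\,d\eta-\int\varphi\,d\lambda$. Then we have for bounded measurable $F\colon\bN\to\R$ that
\begin{align}\label{e:cov}
\BE[I(\varphi)F(\eta)]=\int\varphi(\gamma)\,\BE D_\gamma F(\eta)\,\lambda(d\gamma),
\qquad \BE I(\varphi)^2=\int\varphi^2\,d\lambda .
\end{align}

\begin{lemma}\label{l:ergodic}
The process $\eta$ is ergodic under the shifts of $\Z^d$.
\end{lemma}
\begin{proof}
Let $F$ be a bounded function of the restriction of $\eta$ to $\BX_A$ and let $F_x$ be its translate, a function of the
restriction to $\BX_{A+x}$. Deleting the points of $\eta$ in $\BX_A\cap\BX_{A+x}$ makes $F$ and $F_x$ independent.
Hence their covariance is bounded in modulus by a constant multiple of $\lambda(\BX_A\cap\BX_{A+x})$.
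By \eqref{e:zero} and dominated convergence,
\begin{align*}
\frac1{|\Lambda_L|}\sum_{x\in\Lambda_L}\lambda(\BX_A\cap\BX_{A+x})
=\int_{\BX_A}\frac{|(S-A)\cap\Lambda_L|}{|\Lambda_L|}\,\lambda(d\gamma)\to0 .
\end{align*}
The functions $F$ of this type are dense in $L^2$, and the assertion follows.
\end{proof}

\section{Irreducibility}\label{s:irred}

Two distinct elements $v,w\in\BV$ are said to {\em interact} if there are a finite set $W\supset\{v,w\}$,
a set $Z\subset W\setminus\{v,w\}$ and some $\delta>0$ such that
\begin{align}\label{e:interact}
U(B\cup\{v,w\})-U(B\cup\{v\})-U(B\cup\{w\})+U(B)\ge\delta
\end{align}
for all finite $B$ with $B\cap W=Z$. We call the system {\em irreducible} if this relation turns $\BV$ into a connected graph.

\begin{example}\label{ex:irred}\rm
In the Ising model neighbouring sites interact, with $\delta=4\beta$. In the random-cluster model let $v,w$ be
perpendicular edges with a common endpoint $y$. Let $Z$ consist of the other two edges of the unit square spanned by $v$ and $w$,
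and let $W$ consist of $Z$ and all edges at $y$. Then \eqref{e:interact} holds with $\delta=\log q$.
Hence both systems are irreducible.
\end{example}

For a defect $\gamma$ we define the interpolating fields
\begin{align*}
H^{\gamma,t}:=H(\eta)+tD_\gamma H(\eta),\quad t\in[0,1].
\end{align*}
For $0<t<1$ their distribution may be singular with respect to that of $H(\eta)$, and they may differ from $H(\eta)$
at infinitely many sites. Nevertheless they inherit phase coexistence.

\begin{proposition}\label{p:persist}
Assume that the system is irreducible, that $\BY$ is active and that
$\BP(\mu^0_{H(\eta)}\ne\mu^1_{H(\eta)})>0$. Then we have for $\lambda$-a.e.\ $\gamma\in\BY$ that almost surely
\begin{align*}
g_v(H^{\gamma,t})>0,\quad v\in\BV,\ t\in[0,1].
\end{align*}
\end{proposition}

We first prove a deterministic lemma.

\begin{lemma}\label{l:spread}
Let the system be irreducible and $h\in\R^\BV$. If $g_w(h)>0$ for one $w\in\BV$, then $g_v(h)>0$ for all $v\in\BV$.
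\end{lemma}
\begin{proof}
We can assume that $v$ and $w$ interact. Take $W,Z,\delta$ as in \eqref{e:interact} and let $\hat A\supset W$.
For $u\in\BV$ and a configuration $\omega$ put
\begin{align*}
c_u(\omega):=\sup\{U(B\cup\{u\})-U(B):\text{$B\subset\omega\setminus\{u\}$ finite}\}.
\end{align*}
This function increases with $\omega$ and takes values in the compact interval $[U(\{u\}),-U^*(\{u\})]$.
Under both measures $\mu^\star_{A,h}$, the conditional probability that $u\in\hat A$ is open, given all other states,
equals $(1+e^{-h_u-c_u(\omega)})^{-1}$.

By Lemma \ref{l:compare} there is a coupling $\omega^0\subset\omega^1$ of $\mu^0_{A,h}$ and $\mu^1_{A,h}$.
We resample the elements of $W\setminus\{v,w\}$ one after the other, and finally $v$, from these conditional probabilities.
In each step we use the same uniform random variable for both configurations. This preserves the marginals and the order.

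The event $\{w\in\omega^1\setminus\omega^0\}$ has probability $g_w(A,h)$ and is not affected by the resampling.
Given the initial pair, the probability that both configurations agree with $Z$ on $W\setminus\{v,w\}$ before the last step is bounded
below by a positive number not depending on $A$. If both events occur, then \eqref{e:interact} gives
\begin{align*}
c_v(\omega^1)\ge c_v(\omega^0\cup\{w\})\ge c_v(\omega^0)+\delta .
\end{align*}
The last step then opens $v$ in $\omega^1$ and closes it in $\omega^0$ with a probability which is again bounded below.
Therefore $g_v(A,h)\ge\kappa\, g_w(A,h)$, where $\kappa>0$ depends only on the system, on $W,\delta$ and on the values of $h$ on $W$.
Now let $A\uparrow\Z^d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:persist}]
Put $a^\star:=\BE\sum_{v\in\hat0}\mu^\star_{H(\eta)}(v\in\omega)$. By assumption and stationarity we have $a^1>a^0$.
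Let $E$ be the set of all $\nu\in\bN$ such that
\begin{align*}
\lim_{L\to\infty}\frac1{|\Lambda_L|}\sum_{v\in\hat\Lambda_L}\mu^\star_{H(\nu)}(v\in\omega)=a^\star,\quad \star\in\{0,1\}.
\end{align*}
Lemma \ref{l:ergodic} and the pointwise ergodic theorem give $\BP(\eta\in E)=1$.
By \eqref{e:null}, for $\lambda$-a.e.\ $\gamma\in\BY$ both $\eta$ and $\eta+\delta_\gamma$ belong to $E$ almost surely.
By \eqref{e:sign} the fields $H(\eta)$ and $H(\eta+\delta_\gamma)$ are ordered. Call the smaller one $h^-$ and the larger one $h^+$.
Then $h^-\le H^{\gamma,t}\le h^+$, so that
\begin{align*}
g_v(H^{\gamma,t})\ge\mu^1_{h^-}(v\in\omega)-\mu^0_{h^+}(v\in\omega),\quad v\in\BV,\ t\in[0,1].
\end{align*}
The sum of the right-hand side over $v\in\hat\Lambda_L$, divided by $|\Lambda_L|$, tends to $a^1-a^0>0$.
Hence the gap is positive for some $v$, and Lemma \ref{l:spread} finishes the proof.
\end{proof}

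\section{Recurrent defects}\label{s:rec}

In this section $\BY\subset\BX$ is a shift invariant measurable set.
Let $(X_k)_{k\ge0}$ be simple random walk on $\Z^d$, started at $x$ under $\bP_x$. For $S\subset\Z^d$ put
\begin{align*}
\es_S(x):=\I\{x\in S\}\,\bP_x(\text{$X_k\notin S$ for all $k\ge1$}),\quad x\in\Z^d .
\end{align*}
The {\em capacity per unit volume} of $\BY$ is
\begin{align*}
\capa(\BY):=\int_\BY\es_S(0)\,\lambda(d\gamma).
\end{align*}
We call $\BY$ {\em recurrent} if $\capa(\BY)=0$. By shift invariance this means that $\es_S\equiv0$ for
$\lambda$-a.e.\ $\gamma\in\BY$, or equivalently that the walk almost surely visits $S$ infinitely often.
By dominated convergence, $\capa(\BY)$ is the decreasing limit of
\begin{align*}
\capa_n(\BY):=\int_\BY\I\{0\in S\}\,\bP_0(X_1,\ldots,X_{n+1}\notin S)\,\lambda(d\gamma),\quad n\in\N .
\end{align*}

Recurrence can often be read off from the mean number of defects meeting a box,
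\begin{align*}
N_\BY(L):=\lambda(\BY\cap\BX_{\Lambda_L}),\quad L\in\N .
\end{align*}

\begin{theorem}\label{t:criterion}
If $\sum_{L\ge1}L/N_\BY(L)=\infty$, then $\BY$ is recurrent. In particular this is the case if $N_\BY(L)=O(L^2\log L)$.
\end{theorem}
\begin{proof}
For $d\le2$ there is nothing to prove. Let $d\ge3$ and suppose that $\capa(\BY)>0$.
The Green function $\Gamma(x):=\sum_{k\ge0}\bP_0(X_k=x)$ is bounded below by a positive multiple of $(1+\|x\|)^{2-d}$;
see \cite[Theorem 4.3.1]{LL10}. The sum $\sum_x\Gamma(x)\es_S(x)$ is the probability that the walk has a last visit to $S$,
and so it is at most one. Hence there is a constant $C_d$ such that
\begin{align}\label{e:last}
\sum_{L\ge1}L^{1-d}\es_S(\Lambda_{2L})=\sum_{x\in\Z^d}\es_S(x)\sum_{L\ge 1:\,x\in\Lambda_{2L}}L^{1-d}\le C_d,\quad S\subset\Z^d .
\end{align}
The Cauchy--Schwarz inequality and shift invariance yield
\begin{align*}
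\big(\capa(\BY)|\Lambda_L|\big)^2&=\Big(\int_\BY\es_S(\Lambda_L)\,\lambda(d\gamma)\Big)^2
\le N_\BY(L)\int_\BY\es_S(\Lambda_L)^2\,\lambda(d\gamma)\\
&\le N_\BY(L)\,|\Lambda_L|\int_\BY\es_S(0)\es_S(\Lambda_{2L})\,\lambda(d\gamma).
\end{align*}
Using $|\Lambda_L|\ge L^d$ and \eqref{e:last} we arrive at $\sum_{L\ge1}L/N_\BY(L)\le C_d/\capa(\BY)<\infty$.
\end{proof}

Recurrence will enter our proof through the functions
\begin{align}\label{e:phi}
\varphi_{n,x}(\gamma):=\I\{\gamma\in\BY\}\,\bP_x(\text{$X_k\in S$ for some $k\in\{0,\ldots,n\}$}),\quad x\in\Z^d,\ n\in\N .
\end{align}
They take values in $[0,1]$, and $\varphi_{n,x}(\gamma)=1$ if $\gamma\in\BY$ and $x\in S$.

\begin{lemma}\label{l:energy}
For all $x\in\Z^d$ and $n\in\N$,
\begin{align*}
\int\varphi_{n,x}\,d\lambda\le(n+1)\rho,\qquad
\sum_{i=1}^d\int(\varphi_{n,x+\be_i}-\varphi_{n,x})^2\,d\lambda\le2d\capa_n(\BY).
\end{align*}
\end{lemma}
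\begin{proof}
We can take $x=0$. The first bound follows from a union bound over $k$ and \eqref{e:rho}.
Let $\bar\varphi$ be the average of $\varphi_{n,y}$ over the $2d$ neighbours $y$ of the origin.
Expanding the squares and using shift invariance, we see that the second expression equals
\begin{align*}
2d\int_\BY\varphi_{n,0}\,(\varphi_{n,0}-\bar\varphi)\,d\lambda .
\end{align*}
For $\gamma\in\BY$ the Markov property gives $\bar\varphi(\gamma)=1-\bP_0(X_1,\ldots,X_{n+1}\notin S)$.
If $0\notin S$, then $\bar\varphi(\gamma)\ge\varphi_{n,0}(\gamma)$ and the integrand is not positive.
If $0\in S$, then the integrand equals $\bP_0(X_1,\ldots,X_{n+1}\notin S)$.
\end{proof}

\section{A capacity bound for the free energy difference}\label{s:cap}

With a convenient normalization, the difference between the wired and the free energy is
\begin{align*}
G(A,h):=f^1(A,h)-f^0(A,h)+U(\hat A)+h(\hat A).
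\end{align*}
Inserting \eqref{e:dual} into the definition of $f^1$ gives
\begin{align}\label{e:G}
-K|\partial A|\le G(A,h)\le0,
\end{align}
while direct differentiation shows that $\partial G(A,h)/\partial h_v=g_v(A,h)$ for $v\in\hat A$.
We put $G_\Lambda(\nu):=G(\Lambda,H(\nu))$, $\nu\in\bN$. If $\BY$ is active with sign $\varsigma$ and $\gamma\in\BY$, then
\begin{align}\label{e:DG}
\varsigma D_\gamma G_\Lambda(\eta)=\sum_{v\in\hat\Lambda}|D_\gamma H_v(\eta)|\int_0^1g_v(\Lambda,H^{\gamma,t})\,dt\ge0 .
\end{align}

\begin{theorem}\label{t:capacity}
Let $\BY$ be active. Then we have for all finite $\Lambda\subset\Z^d$ and all $n\in\N$ that
\begin{align}\label{e:capacity}
\int_\BY\BE|D_\gamma G_\Lambda(\eta)|\,\lambda(d\gamma)
\le2K\Big(d\sqrt{2\capa_n(\BY)}\,|\Lambda|+\sqrt{(n+1)\rho}\,|\partial\Lambda|\Big).
\end{align}
\end{theorem}

Up to the sign, the left-hand side is the derivative of $\BE G_\Lambda(\eta)$ with respect to the intensity of the
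defects from $\BY$. For the proof we fix $\Lambda=\{x_1,\ldots,x_r\}$ and put $P_j:=\{x_1,\ldots,x_j\}$, $P_0:=\emptyset$.
The first of two lemmas is the classical property of the greedy vector from \cite{Ed70,Sh71}.

\begin{lemma}\label{l:greedy}
Let $f$ be a supermodular function on the subsets of $\Lambda$ with $f(\emptyset)=0$, and put
$\alpha_{x_j}:=f(P_j)-f(P_{j-1})$. Then
\begin{align*}
f(A)\le\alpha(A)\le f(\Lambda)-f(\Lambda\setminus A),\quad A\subset\Lambda .
\end{align*}
\end{lemma}
\begin{proof}
Let $A':=\Lambda\setminus A$. For $x_j\in A$, supermodularity gives
\begin{align*}
f(P_j\cap A)-f(P_{j-1}\cap A)\le\alpha_{x_j}\le f(P_j\cup A')-f(P_{j-1}\cup A').
\end{align*}
For $x_j\notin A$ the two outer expressions vanish. Hence their sums over $x_j\in A$ telescope.
\end{proof}

The second lemma distributes $G(\Lambda,h)$ over the sites in such a way that a bound like \eqref{e:G} holds
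for all subsets simultaneously.

\begin{lemma}\label{l:psi}
There are continuous functions $\psi_x\colon\R^\BV\to\R$, $x\in\Lambda$, with the following properties.
\begin{itemize}
\item[{\rm (i)}] $\sum_{x\in\Lambda}\psi_x(h)=G(\Lambda,h)$.
\item[{\rm (ii)}] $\big|\sum_{x\in A}\psi_x(h)\big|\le2K|\partial A|$ for all $A\subset\Lambda$.
\item[{\rm (iii)}] If $h\le h'$ and $h=h'$ on $\hat x$, then $\psi_x(h')\le\psi_x(h)$.
\end{itemize}
\end{lemma}
\begin{proof}
For $x\in A$ we have
\begin{align*}
f^0(A,h)-f^0(A\setminus\{x\},h)&=-\log\mu^0_{A,h}(\omega\cap\hat x=\emptyset),\\
f^1(A,h)-f^1(A\setminus\{x\},h)&=-\log\mu^1_{A,h}(\hat x\subset\omega).
\end{align*}
By Lemma \ref{l:compare} both expressions increase with $A$, so that $f^0(\cdot,h)$ and $f^1(\cdot,h)$ are supermodular.
The same lemma shows that the first expression increases with $h$ and the second decreases with $h$.
The function $f^2(A,h):=U(\hat A)$ is supermodular as well and does not depend on $h$.
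Since $U$ and $U^*$ satisfy \eqref{e:surface}, we have for $k\in\{0,1,2\}$ and $A\subset\Lambda$ that
\begin{align*}
f^k(\Lambda,h)\le f^k(A,h)+f^k(\Lambda\setminus A,h)+K|\partial A|.
\end{align*}
Let $\alpha^k$ be the vector associated with $f^k(\cdot,h)$ in Lemma \ref{l:greedy}. Then
\begin{align}\label{e:alpha}
0\le\alpha^k(A)-f^k(A,h)\le K|\partial A|,\qquad \alpha^k(\Lambda)=f^k(\Lambda,h).
\end{align}
We define
\begin{align*}
\psi_x(h):=\alpha^1_x-\alpha^0_x+\alpha^2_x+h(\hat x),\quad x\in\Lambda .
\end{align*}
Then (i) follows from \eqref{e:alpha}. By \eqref{e:alpha} the difference
$\sum_{x\in A}\psi_x(h)-G(A,h)$ lies between $-K|\partial A|$ and $2K|\partial A|$. Together with \eqref{e:G} this gives (ii).
Finally, $\alpha^0_x$ increases and $\alpha^1_x$ decreases with $h$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:capacity}]
Put $\Psi_x(\nu):=\psi_x(H(\nu))$, $\nu\in\bN$. By Lemma \ref{l:psi} (ii) these functions are bounded by $4dK$.
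Recalling \eqref{e:phi} and the compensated integral from \eqref{e:cov}, we define a random test function by
\begin{align*}
\Phi(x):=\I\{x\in\Lambda\}\,I(\varphi_{n,x}),\quad x\in\Z^d,
\end{align*}
and we bound the mean of $T:=\sum_{x\in\Lambda}\Phi(x)\Psi_x(\eta)$ in two ways.

Let $\gamma\in\BY$ and $x\in\Lambda$. If $x\in S$, then $\varphi_{n,x}(\gamma)=1$. If $x\notin S$, then adding $\gamma$ does not
change the field on $\hat x$, so that $\varsigma D_\gamma\Psi_x\le0$ by \eqref{e:sign} and Lemma \ref{l:psi} (iii).
In both cases
\begin{align*}
\varphi_{n,x}(\gamma)\,\varsigma D_\gamma\Psi_x\ge\varsigma D_\gamma\Psi_x .
\end{align*}
Summing over $x$ and using \eqref{e:cov}, Lemma \ref{l:psi} (i) and \eqref{e:DG}, we obtain
\begin{align}\label{e:lower}
\varsigma\,\BE T=\int_\BY\BE\sum_{x\in\Lambda}\varphi_{n,x}(\gamma)\,\varsigma D_\gamma\Psi_x(\eta)\,\lambda(d\gamma)
\ge\int_\BY\BE|D_\gamma G_\Lambda(\eta)|\,\lambda(d\gamma).
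\end{align}

For the upper bound we write $\Phi=\int_0^\infty(\I\{\Phi>u\}-\I\{\Phi<-u\})\,du$.
The level sets occurring here are subsets of $\Lambda$. Lemma \ref{l:psi} (ii) therefore gives
\begin{align*}
|T|\le2K\int_0^\infty\big(|\partial\{\Phi>u\}|+|\partial\{\Phi<-u\}|\big)\,du
=2K\sum_{\{x,y\}}|\Phi(x)-\Phi(y)|,
\end{align*}
where the sum runs over all nearest neighbour edges. By \eqref{e:cov} and Lemma \ref{l:energy}, an edge from $\partial\Lambda$
contributes at most $\sqrt{(n+1)\rho}$ to the mean of this sum. By the same results and the Cauchy--Schwarz inequality,
the edges inside $\Lambda$ contribute at most
\begin{align*}
\sum_{x\in\Lambda}\sum_{i=1}^d\Big(\int(\varphi_{n,x+\be_i}-\varphi_{n,x})^2\,d\lambda\Big)^{1/2}
\le|\Lambda|\,d\sqrt{2\capa_n(\BY)} .
\end{align*}
Thus $\BE|T|$ is bounded by the right-hand side of \eqref{e:capacity}. In view of \eqref{e:lower} the theorem is proved.
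\end{proof}

\section{Recurrence and uniqueness}\label{s:unique}

\begin{theorem}\label{t:unique}
Consider an irreducible monotone system and a Poisson process of defects satisfying \eqref{e:rho} and \eqref{e:zero}.
Assume that some set $\BY\subset\BX$ is both active and recurrent. Then
\begin{align*}
\mu^0_{H(\eta)}=\mu^1_{H(\eta)},\quad\BP\text{-a.s.}
\end{align*}
\end{theorem}
\begin{proof}
Define
\begin{align*}
\Delta:=\sum_{v\in\hat0}\int_\BY\BE\Big[|D_\gamma H_v(\eta)|\int_0^1g_v(H^{\gamma,t})\,dt\Big]\,\lambda(d\gamma).
\end{align*}
By \eqref{e:DG}, \eqref{e:gap} and shift invariance, the left-hand side of \eqref{e:capacity} is at least $\Delta|\Lambda|$.
We take $\Lambda=\Lambda_L$ in Theorem \ref{t:capacity} and let first $L\to\infty$ and then $n\to\infty$. This gives
\begin{align}\label{e:jump}
\Delta\le2Kd\sqrt{2\capa(\BY)},
\end{align}
so that $\Delta=0$. On the other hand, by \eqref{e:active} and shift invariance there is a $v\in\hat0$ such that
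$\int_\BY\BP(D_\gamma H_v(\eta)\ne0)\,\lambda(d\gamma)>0$. If the two states differed with positive probability,
Proposition \ref{p:persist} would therefore imply $\Delta>0$.
\end{proof}

\begin{corollary}\label{c:Ising}
Consider the Ising model of Example \ref{ex:Ising}. Assume that $\BX$ is recurrent and that $\lambda(\{\gamma:s\ne0\})>0$.
Then for each $\beta>0$ and each $b\in\R$ there is almost surely exactly one Gibbs measure.
\end{corollary}
\begin{proof}
By Example \ref{ex:irred} and Theorem \ref{t:unique} the minus and the plus state agree.
Every Gibbs measure lies stochastically between them.
\end{proof}

In the setting of Example \ref{ex:FK}, let $n_L$ be the number of vertices incident to $\hat\Lambda_L$ and put
\begin{align*}
Z_L(\beta):=\sum_{B\subset\hat\Lambda_L}q^{n_L-\rk(B)}\prod_{v\in B}\big(e^{\beta J_v(\eta)}-1\big),\quad\beta\ge0 .
\end{align*}
For integer $q$ this is the partition function of the $q$-state Potts model with free boundary conditions.
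The {\em latent heat} is, up to a factor, the jump of the derivative of the pressure
\begin{align*}
P(\beta):=\lim_{L\to\infty}|\Lambda_L|^{-1}\,\BE\log Z_L(\beta).
\end{align*}

\begin{corollary}\label{c:Potts}
Consider the random-cluster model of Example \ref{ex:FK} with any $q>1$. Assume that some set of defects is active and recurrent.
Then for each $\beta>0$ the free and the wired measure almost surely coincide.
If $\BE J_v(\eta)<\infty$ for all $v$, then the pressure exists and is continuously differentiable on $(0,\infty)$.
\end{corollary}
\begin{proof}
The first assertion follows from Example \ref{ex:irred} and Theorem \ref{t:unique}. For $v\in\hat A$ put
\begin{align*}
Y^\star_v(A,\beta):=J_v(\eta)\,p_v^{-1}\,\mu^\star_{A,H(\eta)}(v\in\omega).
\end{align*}
Since $q\ge1$, the conditional probability that $v$ is open never exceeds $p_v$. Hence $0\le Y^\star_v\le J_v(\eta)$, and the functions
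\begin{align*}
u^\star_r(\beta):=\sum_{v\in\hat0}\BE Y^\star_v(\Lambda_r,\beta),\quad r\in\N,
\end{align*}
are continuous on $(0,\infty)$ by dominated convergence. By Lemma \ref{l:compare}, $u^0_r$ increases and $u^1_r$ decreases with $r$.
By the first assertion they have the same limit $u$. Being both lower and upper semicontinuous, $u$ is continuous.

We have $\frac{d}{d\beta}\log Z_L(\beta)=\sum_{v\in\hat\Lambda_L}Y^0_v(\Lambda_L,\beta)$.
For $x\in\Lambda_{L-r}$, Lemma \ref{l:compare} and stationarity show that the mean contribution of $\hat x$ to this sum lies between
$u^0_r(\beta)$ and $u(\beta)$. Therefore $|\Lambda_L|^{-1}\BE\frac{d}{d\beta}\log Z_L(\beta)$ converges boundedly to $u(\beta)$.
Since $Z_L(0)=q^{n_L}$ and $n_L/|\Lambda_L|\to1$, we obtain $P(\beta)=\log q+\int_0^\beta u(t)\,dt$.
\end{proof}

\begin{remark}\rm
Without defects the pressure has a corner for each $d\ge2$ and all large $q$; see \cite{LMMRS91}.
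If the couplings are bounded away from zero and infinity, then Lemma \ref{l:compare} shows that the model with defects still
percolates for large $\beta$ and does not percolate for small $\beta$. So a phase transition remains, but it has no latent heat.
\end{remark}

\begin{remark}\label{r:open}\rm
Inequality \eqref{e:jump} holds for every active set, recurrent or not. In view of \cite{BK88,DZ24} we expect
that weak line defects leave first-order transitions intact for $d\ge4$, but we have no proof.
Our results do not say whether the Potts magnetization vanishes at the critical point.
They also exclude couplings equal to zero, because Lemma \ref{l:spread} needs a finite field.
Finally, the null set in Theorem \ref{t:unique} may depend on the parameters of the model.
\end{remark}

\section{Systems without monotonicity}\label{s:general}

In this section we consider spins $\sigma_x$, $x\in\Z^d$, with values in a finite set and with an arbitrary shift invariant
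real-valued interaction of finite range. Let $O$ be a function of one spin with $|O|\le1$. We assume that the marks are real and that
$\lambda$ is the product of a measure on the supports and a centred normal distribution with variance $\tau^2>0$.
Let $n_x$ be the number of defects of $\eta$ containing $x$. For $t\in\R$ we multiply the Boltzmann weight in a finite set $A$ by
\begin{align*}
\exp\Big(\sum_{x\in A}O(\sigma_x)\int(s+t)\I\{x\in S\}\,\eta(d(S,s))\Big).
\end{align*}
Let $F^\xi_A(t)$ be the logarithm of the resulting partition function with boundary condition $\xi$.
This is a convex function of $t$. Its derivative $M^\xi_A(t)$ is the Gibbs mean of $\sum_{x\in A}n_xO(\sigma_x)$,
the quantity conjugate to the mean strength of the defects.

\begin{theorem}\label{t:general}
Assume that $\liminf_{L\to\infty}N_\BX(L)/L^2<\infty$. Then there is a continuous function $a\colon\R\to\R$ such that
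\begin{align*}
\lim_{L\to\infty}\BE\max_\xi\big||\Lambda_L|^{-1}M^\xi_{\Lambda_L}(t)-a(t)\big|=0,\quad t\in\R .
\end{align*}
\end{theorem}

The convexity argument in the second half of the proof is due to Dario, Harel and Peled \cite{DHP24},
who used it for independent disorder.

\begin{proof}
Let $M^+_A$ and $M^-_A$ be the maximum and the minimum of $M^\xi_A$ over $\xi$. Then $|M^\pm_A|\le n(A)$.
By the consistency of the Gibbs kernels, $M^+$ is subadditive and $M^-$ is superadditive on disjoint sets. Put
\begin{align*}
a^+(t):=\inf_r|\Lambda_r|^{-1}\BE M^+_{\Lambda_r}(t),\qquad a^-(t):=\sup_r|\Lambda_r|^{-1}\BE M^-_{\Lambda_r}(t).
\end{align*}
Averaging over the $|\Lambda_r|$ lattice tilings of $\Z^d$ by translates of $\Lambda_r$ gives
\begin{align*}
M^+_{\Lambda_L}\le|\Lambda_r|^{-1}\sum_{x\in\Lambda_{L-r}}M^+_{\Lambda_r+x}+n(\Lambda_L\setminus\Lambda_{L-2r}),\quad L\ge2r .
\end{align*}
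By Lemma \ref{l:ergodic} and the mean ergodic theorem, the positive part of $|\Lambda_L|^{-1}M^+_{\Lambda_L}(t)-a^+(t)$ tends to zero
in $L^1$. This difference has a non-negative mean, and so it tends to zero in $L^1$ itself. The same argument applies to $M^-$.
The function $a^+$ is upper and $a^-$ is lower semicontinuous. It thus remains to show that $a^+=a^-$.

Suppose that $a^+(t)-a^-(t)>\delta>0$ and write $\Lambda:=\Lambda_L$. Then the probability of
\begin{align}\label{e:bad}
M^+_\Lambda(t)-M^-_\Lambda(t)>\delta|\Lambda|
\end{align}
tends to one as $L\to\infty$. Let $F$ be one of the functions $F^\xi_\Lambda$. There is a constant $K'>0$, depending only on the
interaction, such that $|F^\xi_\Lambda-F|\le K'|\partial\Lambda|$ for all $\xi$.
Put $u:=8K'|\partial\Lambda|/(\delta|\Lambda|)$ and $R(y):=F(y+u)+F(y-u)-2F(y)\ge0$. Convexity gives
\begin{align*}
M^+_\Lambda(y)-M^-_\Lambda(y)\le R(y)/u+\delta|\Lambda|/2,\quad y\in\R,
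\end{align*}
and $\int R(y)\,dy\le2u^2n(\Lambda)$, since $|F'|\le n(\Lambda)$. Hence the set of all $y\in\R$ for which \eqref{e:bad} holds with
$y$ in place of $t$ has Lebesgue measure at most $4u\,n(\Lambda)/(\delta|\Lambda|)$.

Now let $L$ run through a sequence along which $N_\BX(L)\le CL^2$, and let $k$ be the number of defects meeting $\Lambda$.
With probability at least $1/2$ we have $k\le4CL^2$ and $n(\Lambda)\le4\rho|\Lambda|$. Suppose that this is the case.
If $k=0$, then \eqref{e:bad} fails. Otherwise we condition on the supports of the $k$ defects and on the deviations of their marks from the
empirical mean $\bar s$. Then $\bar s$ is normal with standard deviation $\tau/\sqrt k\ge\tau/(2\sqrt CL)$, and changing $\bar s$ has the same effect
as changing $t$. So \eqref{e:bad} requires $\bar s$ to fall into a set of Lebesgue measure at most $16\rho u/\delta=O(1/L)$.
The conditional probability of this is bounded away from one, uniformly in $L$. We have reached a contradiction.
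\end{proof}

\section{Lines, flats and random paths}\label{s:examples}

We begin with a statement on defects of arbitrary shape. Let $r\in\N$. A set $S\subset\Z^d$ is {\em $r$-connected} if any two of its points
are joined by a chain in $S$ whose steps have maximum norm at most $r$.

\begin{theorem}\label{t:three}
Let $d=3$ and $r\in\N$, and let $\lambda$ satisfy \eqref{e:rho} and \eqref{e:zero}.
Assume that $\lambda$-almost every support is infinite and $r$-connected. Then $N_\BX(L)=O(L^2)$ and $\BX$ is recurrent.
In particular, the free and the wired state of an irreducible monotone system almost surely coincide as soon as some set of defects is active.
\end{theorem}
\begin{proof}
An infinite $r$-connected set which meets $\Lambda_L$ also meets $\Lambda_{L+r}\setminus\Lambda_L$. Therefore
$N_\BX(L)\le\rho|\Lambda_{L+r}\setminus\Lambda_L|=O(L^2)$. Now apply Theorems \ref{t:criterion} and \ref{t:unique}.
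\end{proof}

\begin{example}\label{ex:flats}\rm
Take a stationary Poisson process of $k$-dimensional flats in $\R^d$, $k<d$, with any positive intensity and any distribution of directions.
Replace each flat by the set of lattice points within a fixed distance $r\ge\sqrt d$ of it.
Then \eqref{e:rho} and \eqref{e:zero} hold. The mean number of flats meeting a ball of radius $L$ is proportional to $L^{d-k}$.
Hence $N_\BX(L)=O(L^2)$ if $d-k\le2$, and the results of Sections \ref{s:unique} and \ref{s:general} apply.
For $(d,k)=(2,0)$ we recover the planar rounding effect. For $(d,k)=(3,1)$ we obtain the randomly oriented lines from the introduction.
Changing the couplings of the three-dimensional Potts model along these lines by any factor $1+\varepsilon\ne1$, as in Example \ref{ex:FK},
removes the latent heat for every $q$.
\end{example}

\begin{example}\label{ex:inter}\rm
Let $d\ge3$ and let the supports be the traces of the doubly infinite paths of the random interlacement process at level $u>0$;
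see \cite{Sz10}. Then $N_\BX(L)$ is $u$ times the capacity of $\Lambda_L$, which is of order $L^{d-2}$.
A random walk spends a mean time $O(L^2)$ in $\Lambda_L$, so that \eqref{e:zero} follows from the Borel--Cantelli lemma along $L=2^j$.
Hence the results of Sections \ref{s:unique} and \ref{s:general} apply for $d\in\{3,4\}$.
\end{example}

Our last example lies beyond the range of the Imry--Ma comparison.

\begin{example}\label{ex:dotted}\rm
Let $d=3$ and let $R\subset\Z$ be a two-sided renewal set containing $0$, whose independent gaps $\zeta$ satisfy
$\BP(\zeta>j)=1/(j+1)$, $j\ge0$. Since $R$ looks the same from each of its points, there is a shift invariant measure $\lambda$ on dotted lines
whose restriction to $\BX_{\{0\}}$ is the distribution of $R\times\{(0,0)\}$. The gaps have infinite mean, so \eqref{e:zero} holds.
Classifying a defect by its first point in $\Lambda_L$ gives
\begin{align*}
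N_\BX(L)=(2L+1)^2\sum_{j=0}^{2L}\BP(\zeta>j)=O(L^2\log L).
\end{align*}
Thus $\BX$ is recurrent by Theorem \ref{t:criterion}, and Theorem \ref{t:unique} applies.
On the other hand, the total amount $\int|S\cap\Lambda_L|\,\eta(d\gamma)$ of disorder in $\Lambda_L$ has variance
\begin{align*}
\int|S\cap\Lambda_L|^2\,\lambda(d\gamma)\le|\Lambda_L|\,\BE\big|R\cap[-2L,2L]\big|=O(L^4/\log L),
\end{align*}
by Wald's identity for the gaps truncated at $2L+1$. The fluctuations are therefore of smaller order than $|\partial\Lambda_L|$,
and yet there is no phase coexistence.
\end{example}

\end{document}
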